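\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tbr}{d_{\mathrm{TBR}}}
\newcommand{\hH}{\widehat H}
\newcommand{\hT}{\widehat T}
\newcommand{\eps}{\epsilon}

\title{Sharp Thresholds for Partial Reconstruction of Phylogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
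\maketitle

\begin{abstract}
We study how much of an evolutionary tree with $n$ leaves can be reconstructed from $c\log n$ independent sites. Most of the tree is known to be recoverable when $c$ is large, but the optimal error for a given $c$ has remained undetermined. We determine it up to $o(n)$ in the tree bisection and reconnection distance, for every tree under the general Markov model with nondegenerate edges. The optimal error is the parsimony score of the \emph{information clusters} of the leaves at level $1/c$, and polynomial-time algorithms approach it. Almost all nearby pairs within a cluster can be identified, and almost none across clusters. For the symmetric model, which includes Jukes--Cantor, we obtain the sharp threshold for almost exact recovery, both in the worst case and for Yule and uniform random trees. The complete binary tree has a staircase of transitions, while the caterpillar has a single all-or-nothing transition.

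The negative results combine an asymptotically exact formula for the posterior entropy with a stability property of optimal partitions. The positive results use a test of multivariate mutual information on sets of bounded size.
\end{abstract}

\tableofcontents

\section{Introduction}

Phylogenetic reconstruction is the task of inferring the evolutionary tree of $n$ species from aligned sequences observed at its leaves. By counting, the sequence length must be at least of order $\log n$, and much work has gone into deciding when this order suffices for the whole tree \cite{ESSW,Mos04,DMRa,MHR,RS}. When the sequences are too short, one would like to recover as much as the data permit. Mossel \cite{Mos07} showed that $O(\log n)$ sites give most of any tree, and Daskalakis, Mossel and Roch \cite{DMRb} asked how much of the tree one can hope to reconstruct from a given amount of data. To our knowledge, no sharp answer has been available, even for the complete binary tree.

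Let $T$ be a rooted binary tree with leaf set $V$, $|V|=n$, and graph distance $d$. A \emph{site} is a Markov chain $(\sigma_x)_{x\in T}$ indexed by $T$, with values in $[q]$, $q\ge2$. We call $T$ together with this law a \emph{phylogeny}, and consider two standard settings.
\begin{itemize}
\item (General Markov model): The transition matrices may vary from edge to edge. We only require that, for a fixed $a>0$, the joint law $F_{xy}(s,t)=\Pb\{\sigma_x=s,\sigma_y=t\}$ on every edge $xy$ satisfies
\begin{equation}\label{eq:reg}
\min_{s,t}F_{xy}(s,t)\ge a,\qquad |\det F_{xy}|\ge a.
\end{equation}
\item (Symmetric model): The root state is uniform. Along an edge of length $t$, the state is kept with probability $e^{-t}$ and otherwise resampled uniformly. The cases $q=2$ and $q=4$ are the Cavender--Farris--Neyman and Jukes--Cantor models. Condition \eqref{eq:reg} holds when all lengths lie in a fixed interval $[f,g]\subset(0,\infty)$.
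\end{itemize}
Given $k$ independent sites, let $X_u\in[q]^k$ be the sequence at leaf $u$. The leaves are labeled by an independent uniform bijection $\pi:V\to[n]$, and we observe $Y=(Y_1,\dots,Y_n)$, where $Y_{\pi(u)}=X_u$. The goal is to estimate the unrooted leaf-labeled topology $T^\pi$.

We measure error by the tree bisection and reconnection distance $\tbr$, the least number of times one must delete an edge and reconnect the two components to turn one tree into the other. An \emph{agreement forest} of two trees is a partition of the labels such that each part induces the same topology in both trees, and the subtrees spanning the parts are vertex-disjoint in each tree. The least number of parts in an agreement forest is $\tbr+1$ \cite{AS}.

\begin{definition}
An estimator $\hT=\hT(Y)$ achieves
\begin{itemize}
\item \emph{partial recovery} if, for some $\delta>0$, $\tbr(\hT,T^\pi)\le(1-\delta)n$ with probability $1-o(1)$;
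\item \emph{almost exact recovery} if, for every $\delta>0$, $\tbr(\hT,T^\pi)\le\delta n$ with probability $1-o(1)$.
\end{itemize}
\end{definition}

In this paper we find the optimal error of every phylogeny when $k$ is proportional to $\log n$, and deduce sharp thresholds for both notions of recovery.

\subsection{Main results}

Throughout, $T=T_n$ is any sequence of phylogenies satisfying \eqref{eq:reg}, $\eps\in(0,1)$ is fixed, and logarithms are natural. Unless stated otherwise,
\[
k=(1+o(1))\frac{\log n}{\gamma}\qquad\text{for a fixed }\gamma>0.
\]
The negative results hold even if the estimator knows everything except $\pi$. The estimators in the positive results know only $q,a,\gamma$ and the accuracy parameters, and succeed for every fixed $\pi$.

For $K\subseteq V$, let $H(K)$ be the entropy of $\sigma_K=(\sigma_u)_{u\in K}$ at one site. For a partition $\cP$ of a set of leaves and $\beta>0$, put
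\[
S(\cP)=\sum_{K\in\cP}H(K),\qquad \Phi_\beta(\cP)=S(\cP)-\beta|\cP|.
\]
Let $\Phi^*_\beta$ be the minimum of $\Phi_\beta$ over partitions of $V$, and let $\cP_\beta$ be any minimizer. Its parts are the \emph{$\beta$-clusters}; these are the information clusters of \cite{Chan}. Let $\kappa(\beta)$ be the least number of edges whose deletion from $T$ disconnects every two leaves in different $\beta$-clusters. Thus $\kappa(\beta)$ is the parsimony score of $\cP_\beta$.

\begin{theorem}[Optimal error]\label{thm:main}
For every $\delta>0$ there is a polynomial-time estimator such that, with probability $1-o(1)$,
\[
\tbr(\hT,T^\pi)\le\kappa((1+\eps)\gamma)+\delta n.
\]
Conversely, for every estimator and every $\delta>0$, with probability $1-o(1)$,
\[
\tbr(\hT,T^\pi)\ge\kappa((1-\eps)\gamma)-\delta n.
\]
\end{theorem}

The function $\kappa$ is nondecreasing by Lemma~\ref{lem:stable}. So whenever $\kappa(\cdot)/n$ converges, its limit is the optimal error per leaf at all but countably many $\gamma$.

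The next result says which parts of the tree are recoverable. Fix an integer $R$, and call two leaves \emph{close} if their distance is at most $R$. We identify leaves with their labels when no confusion can arise.

\begin{theorem}[Recoverable pairs]\label{thm:pairs}
For every $\delta>0$ there is a polynomial-time algorithm that, with probability $1-o(1)$, outputs a list of $O(n)$ pairs containing all but $\delta n$ of the close pairs that lie in a common $(1+\eps)\gamma$-cluster.

Conversely, for any list $\Lambda=\Lambda(Y)$ of at most $n^{1+o(1)}$ pairs, the expected number of close pairs in $\Lambda$ whose leaves lie in different $(1-\eps)\gamma$-clusters is $o(n)$.
\end{theorem}

\begin{remark}[The cost of assembling a partition]
Arranging the parts of a partition $\cP$ relative to one another takes about $|\cP|\log n$ nats, and the sites supply at most $k(S(\cP)-H(V))$ nats toward this task. The clusters maximize the shortfall. Propositions~\ref{prop:lower} and~\ref{prop:upper} show that nothing else is missing:
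\begin{equation}\label{eq:entropy}
H(\pi\mid Y)=\max_{\cP}\big\{|\cP|\log n-k\big(S(\cP)-H(V)\big)\big\}+o(n\log n).
\end{equation}
\end{remark}

In the symmetric model the thresholds become explicit. A \emph{clade} is the set of leaves below a vertex. In the complete binary tree with all lengths $g$, let $I_\ell$ be the mutual information between the two halves of a clade with $2^\ell$ leaves. The sequence $I_\ell$ is nonincreasing. Write $I_\infty$ for its limit and set $I_0=\infty$.

\begin{theorem}[Almost exact recovery]\label{thm:almost}
Consider the symmetric model with edge lengths in $[f,g]$. If $I_\infty>0$ and
\[
k\ge\frac{(1+\eps)\log n}{I_\infty},
\]
then there is an estimator that achieves almost exact recovery uniformly over all such trees. Conversely, suppose that
\[
k\le\frac{(1-\eps)\log n}{I_\infty},
\]
or that $I_\infty=0$ and $k=O(\log n)$. Then there are $\delta>0$ and a sequence of such trees on which every estimator has $\tbr(\hT,T^\pi)\ge\delta n$ with probability $1-o(1)$. The converse also holds for a Yule or uniform random binary tree whose edge lengths are i.i.d.\ in $[f,g]$, with $g$ in their support.
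\end{theorem}

Thus the threshold does not depend on $f$, and typical trees are as hard as the worst case. The constant $I_\infty$ is positive exactly when the root state of the complete tree can be reconstructed from its leaves; see Remark~\ref{rmk:recon}.

Below the threshold, the behavior depends on the shape. In the \emph{caterpillar}, the leaves hang from consecutive vertices of a path, and all path edges and pendant edges have length $g$. We root it at one end and suppress the other end. Its leaves form a stationary hidden Markov chain, whose entropy rate we denote by $\bar H$.

\begin{theorem}[Staircase and all-or-nothing]\label{thm:shapes}
Consider the symmetric model.
\begin{enumerate}
\item[(i)] For the complete binary tree with all lengths $g$, if $I_{\ell+1}<\gamma<I_\ell$, then the optimal error is $(2^{-\ell}+o(1))n$. The threshold for partial recovery is $k=(\log n)/I_1$.
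\item[(ii)] For the caterpillar, almost exact recovery is possible if $\gamma<\log q-\bar H$, and partial recovery is impossible if $\gamma>\log q-\bar H$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:dep}, $\log q-\bar H$ strictly exceeds the mutual information of any two leaves of the caterpillar. The whole caterpillar can therefore be nearly recovered from sequences so short that no pair of leaves shares $\log n$ nats.

We do not address exact recovery, or the behavior at the jumps of $\kappa$. The exponents in the running times depend on the model and accuracy parameters, and we have not tried to make them small.

\subsection{Comparisons to prior work}

\paragraph{Exact recovery}
Polynomially many sites suffice for bounded edge lengths \cite{ESSW}. Steel conjectured that $O(\log n)$ sites suffice when ancestral states can be reconstructed. For $q=2$ this was proved for balanced trees in \cite{Mos04}, and for general trees under conditions on the edge lengths in \cite{DMRa,MHR}. It was extended to maximum likelihood in \cite{RS}, and to a range beyond the Kesten--Stigum bound for large $q$ in \cite{MRS}. These results leave the constant in front of $\log n$ undetermined. Theorem~\ref{thm:almost} gives the constant for the almost exact version of the problem, for every $q$ and throughout the reconstruction phase.

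\paragraph{Partial and almost exact recovery}
The closest result is that of Mossel \cite{Mos07}. From $\delta^{-O(1)}\log n$ sites, he reconstructs a forest with at most $1+\delta n$ components that can be completed to $T^\pi$ by adding edges. Later work removed assumptions on the edge lengths \cite{DMRb,GMS}. Joining the components of such a forest arbitrarily gives a tree for which it is an agreement forest. Hence Theorem~\ref{thm:main} bounds the number of components from below for every method. It also attains this bound in $\tbr$, tree by tree. Unlike these forest algorithms, our estimator does not indicate which of its edges are wrong.

\paragraph{Information clusters and matching}
The minimizers of $\Phi_\beta$ form the principal lattice of partitions of Narayanan \cite{Nar}. Chan et al.\ \cite{Chan} interpreted them as clusters for the multivariate mutual information, which originates in secret key agreement \cite{CN}. Empirical versions of this quantity were used for clustering in \cite{RV}. In the alignment of two databases, almost exact recovery is decided by comparing the mutual information of matched records with $\log n$ \cite{SGE,DCK}. Wang and Hu \cite{WHa,WHb} showed that with several views its role is taken by the multivariate mutual information, and obtained a hierarchy of matchable pairs. Our criterion is of the same form. In those models the matched tuples are independent of one another. In a phylogeny all leaves are dependent, clusters may have unbounded size, and the loss is a distance between trees. Staircases of transitions also occur for planted subgraphs \cite{LPRZ}.

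\subsection{Proof techniques}

\subsubsection{Blocks, near-optimal partitions, and groups}

Three lemmas, proved in the appendices, are used throughout. Call a partition $\cP$ of $V$ \emph{$(\beta,\Delta)$-optimal} if $\Phi_\beta(\cP)\le\Phi^*_\beta+\Delta$. A partition \emph{joins} a pair if both leaves lie in one part, and \emph{separates} it otherwise. Each leaf is close to at most $2^R$ others, and each edge lies on the paths of at most $4^R$ close pairs.

\begin{lemma}[Blocks]\label{lem:blocks}
For every integer $L\ge1$, one can delete at most $2n/L$ edges of $T$ so that every component has fewer than $2L$ vertices and the induced partition $\cB_L$ of $V$ into \emph{blocks} has the following properties.
\begin{enumerate}
\item[(a)] $S(\cB_L)\le H(V)+(2n/L)\log q$.
\item[(b)] If each block is replaced by a partition of it that minimizes $\Phi_\beta$, the resulting partition of $V$ is $(\beta,(2n/L)\log q)$-optimal.
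\end{enumerate}
\end{lemma}

\begin{lemma}[Stability]\label{lem:stable}
Let $\beta_1>\beta_2>0$, and let $\cP_i$ be $(\beta_i,\Delta_i)$-optimal for $i=1,2$. The number of close pairs joined by $\cP_1$ and separated by $\cP_2$ is at most
\[
C_R\,\frac{\beta_1(\Delta_1+\Delta_2)}{\beta_1-\beta_2},
\]
where $C_R$ depends only on $R,q,a$. If $\Delta_1=\Delta_2=0$, then $\cP_1$ refines $\cP_2$.
\end{lemma}

Let $\hH(K)$ be the entropy of the empirical distribution of $\sigma_K$ over the $k$ sites. Since $k\to\infty$, for fixed $M$ and $\eta>0$,
\begin{equation}\label{eq:lln}
\max_{|K|\le M}\Pb\{|\hH(K)-H(K)|>\eta\}=o(1).
\end{equation}
The \emph{$D$-groups} of $K$ are the components of the graph on $K$ in which leaves at distance at most $D$ are adjacent. For fixed $M$ and $D$, there are $O(n^r)$ tuples of at most $M$ leaves with $r$ groups, since every leaf is within distance $MD$ of a chosen representative of its group.

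\begin{lemma}[Distant leaves]\label{lem:groups}
Fix $M$ and $\eta>0$. For all sufficiently large $D$, depending only on $M,\eta,q,a$, every set $K$ of at most $M$ leaves with $D$-groups $\cG$ satisfies, for all real $s$,
\[
\Pb\Big\{\sum_{G\in\cG}\hH(G)-\hH(K)\ge s\Big\}\le(k+1)^{q^M}e^{-k(s-\eta)}.
\]
\end{lemma}

We also use two elementary facts about forests.
\begin{enumerate}
\item[(F1)] Deleting $j$ edges partitions the leaves into at most $j+1$ sets with disjoint spanning subtrees. Conversely, $r$ sets with disjoint spanning subtrees can be disconnected from one another by deleting $r-1$ edges.
\item[(F2)] An agreement forest remains one if a part is replaced by singletons, or if the parts are split along an edge of either tree. The latter adds at most one part.
\end{enumerate}

\subsubsection{Negative results}

We bound $H(\pi\mid Y)$ from below by compressing the data, and from above by listing the plausible labelings of each block. The bounds match. An estimator that finds close pairs across clusters would shorten the lists, and Lemma~\ref{lem:stable} shows that the saving would contradict the lower bound. Deriving impossibility from an asymptotically exact mutual information is the strategy of \cite{RXZ,WXY}. There the passage to estimation error goes through the mean-squared error; here it goes through lists and submodularity.

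\subsubsection{Positive results}

We accept a set of bounded size if every way of splitting it into $r$ parts loses slightly more than $(r-1)\gamma$ in empirical entropy. There are $O(n^r)$ sets with $r$ distant groups, and each is accepted with probability polynomially smaller than $n^{-(r-1)}$. Almost all accepted sets are therefore local. By Lemmas~\ref{lem:blocks} and~\ref{lem:stable}, they cover most close pairs inside clusters, however large the clusters are.

\section{Impossibility of Recovery Across Clusters}

The negative results rest on two bounds on the posterior entropy. We may assume that estimators are deterministic, by conditioning on their internal randomness.

\begin{proposition}\label{prop:lower}
$H(\pi\mid Y)\ge k\big(H(V)-\Phi^*_\gamma\big)-o(n\log n)$.
\end{proposition}

\begin{proposition}\label{prop:upper}
Fix $R$ and $L$. Let $\Lambda(Y)$ be a list of at most $n^{1+o(1)}$ pairs, and let $\cE$ be the set of close pairs of leaves whose labels form a pair in $\Lambda$. There is a random partition $\cG^*$ of $V$ that joins every pair of $\cE$ lying within a block of $\cB_L$, and for which
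\[
H(\pi\mid Y)\le k\big(H(V)-\E\,\Phi_\gamma(\cG^*)\big)+(2\log q+4)\frac{kn}{L}+o(n\log n).
\]
\end{proposition}

Taking $\Lambda=\emptyset$ and letting $L\to\infty$ gives \eqref{eq:entropy}. We first derive the two converses.

\begin{proof}[Proof of the negative part of Theorem~\ref{thm:pairs}]
Let $\Delta=\Phi_\gamma(\cG^*)-\Phi^*_\gamma\ge0$. The two propositions give
\[
\E\Delta\le(2\log q+4)n/L+o(n).
\]
Apply Lemma~\ref{lem:stable} to $\cG^*$ at level $\gamma$ and $\cP_{(1-\eps)\gamma}$ at level $(1-\eps)\gamma$. At most $C_R\Delta/\eps$ close pairs are joined by $\cG^*$ and lie in different $(1-\eps)\gamma$-clusters. A pair of $\cE$ that is not joined by $\cG^*$ is separated by $\cB_L$, and there are at most $4^R\cdot2n/L$ such pairs. The expectation in the theorem is therefore at most $Cn/L+o(n)$, where $C$ does not depend on $L$. Since $L$ is arbitrary, it is $o(n)$.
\end{proof}

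\begin{proof}[Proof of the negative part of Theorem~\ref{thm:main}]
Fix $L>8/\delta$ and set $R=2L$. Root $\hT$ by subdividing an edge, and cut it into blocks as in Lemma~\ref{lem:blocks}. Let $\Lambda$ consist of the pairs that share a block of $\hT$. This list is a function of $Y$, and $|\Lambda|\le Ln$.

Take a smallest agreement forest of $\hT$ and $T^\pi$, and split it along the edges deleted to form the blocks of both trees. By (F2), the result is an agreement forest with at most $\tbr(\hT,T^\pi)+1+4n/L$ parts. Each part lies in a block of each tree. It therefore has fewer than $2L$ leaves, and all its pairs are close and belong to $\Lambda$.

By Theorem~\ref{thm:pairs} and Markov's inequality, with probability $1-o(1)$ only $o(n)$ parts meet more than one $(1-\eps)\gamma$-cluster. Replace these parts by singletons. Now every part lies in a cluster, and the spanning subtrees in $T$ are disjoint. By (F1),
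\[
\kappa((1-\eps)\gamma)\le\tbr(\hT,T^\pi)+4n/L+o(n).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Since $H(Y\mid\pi)=kH(V)$,
\begin{equation}\label{eq:chain}
H(\pi\mid Y)=\log n!+kH(V)-H(Y).
\end{equation}
Fix $L$, let $\cP$ be the partition in Lemma~\ref{lem:blocks}(b) with $\beta=\gamma$, and put $r=|\cP|$. We describe $Y$ in three steps.

First, give the unordered partition $\{\pi(K):K\in\cP\}$ of $[n]$. Choosing the least element of each part and then assigning the other elements shows that there are at most $2^nn^{n-r}$ possibilities. Second, for each part, order its labels increasingly and give the empirical distribution of its states over the $k$ sites. This has at most $(k+1)^{q^{2L}}$ possibilities per part. Third, give the sequences themselves. A type class has size at most $e^{k\hH(K)}$ \cite{CK}, and $\E\hH(K)\le H(K)$ by concavity. Thus
\[
H(Y)\le n\log2+(n-r)\log n+nq^{2L}\log(k+1)+kS(\cP).
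\]
Substitute this in \eqref{eq:chain}, and use $\log n!\ge n\log n-n$ and $\log n=(1+o(1))k\gamma$. We get
\[
H(\pi\mid Y)\ge k\big(H(V)-\Phi_\gamma(\cP)\big)-o(n\log n).
\]
Finally, $\Phi_\gamma(\cP)\le\Phi^*_\gamma+(2n/L)\log q$, and $L$ is arbitrary. \qed

\subsection{Proof of Proposition~\ref{prop:upper}}

Let $M=2L$ and $\eta=1/L$, and take $D\ge R$ as in Lemma~\ref{lem:groups}. Fix a block $B$. Call an injection $w:B\to V$ \emph{typical} if
\begin{equation}\label{eq:typ}
|\hH(w(G))-H(G)|\le\frac{\eta}{M+1}\qquad\text{for all nonempty }G\subseteq B.
\end{equation}
The \emph{pattern} of $w$ is the partition of $B$ obtained by pulling back the $D$-groups of $w(B)$. Let $N_B(\cG)$ be the number of typical injections with pattern $\cG$. Each of them satisfies
\[
\sum_{G\in\cG}\hH(w(G))-\hH(w(B))\ge S(\cG)-H(B)-\eta.
\]
There are $O(n^{|\cG|})$ injections with pattern $\cG$, so Lemma~\ref{lem:groups} gives
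\[
\E N_B(\cG)\le\exp\big\{k\big(H(B)-\Phi_\gamma(\cG)+2\eta+o(1)\big)\big\}.
\]
Call $B$ \emph{good} if the inclusion $B\to V$ is typical and, for every partition $\cG$ of $B$,
\begin{equation}\label{eq:good}
N_B(\cG)\le\exp\big\{k\big(H(B)-\Phi_\gamma(\cG)+3\eta\big)\big\}.
\end{equation}
By \eqref{eq:lln} and Markov's inequality, each block is good with probability $1-o(1)$, uniformly in $B$.

Let $Z$ consist of the set of good blocks, the set $\cE$, and the set $\pi(\cE)$ of pairs of labels. The first two take $e^{O(n)}$ values, since there are at most $2^Rn$ close pairs. The third is a subset of $\Lambda(Y)$ of size at most $2^Rn$, so given $Y$ it takes at most $e^{o(n\log n)}$ values. Hence $H(Z\mid Y)=o(n\log n)$.

Let $\cL_B$ be the set of injections $y:B\to[n]$ such that $\pi^{-1}\circ y$ is typical and $y$ maps every pair of $\cE$ inside $B$ to a pair of $\pi(\cE)$. Condition \eqref{eq:typ} for $\pi^{-1}\circ y$ involves only the sequences $Y_{y(u)}$, $u\in B$. So $\cL_B$ is determined by $(Y,Z)$. If $B$ is good, then $\pi|_B\in\cL_B$.

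For $y\in\cL_B$, the injection $\pi^{-1}\circ y$ maps each pair of $\cE$ inside $B$ to a close pair. As $D\ge R$, its pattern joins all pairs of $\cE$ inside $B$. Let $\cG_B$ minimize $\Phi_\gamma$ among the partitions of $B$ that join these pairs. Summing \eqref{eq:good} over the boundedly many patterns, we find that for good $B$ and large $n$,
\[
\log|\cL_B|\le k\big(H(B)-\Phi_\gamma(\cG_B)+4\eta\big).
\]
The right side is nonnegative for every block, since $\Phi_\gamma(\cG_B)\le\Phi_\gamma(\{B\})\le H(B)$. For a block that is not good, $\pi|_B$ takes at most $n^M$ values, and the expected number of such blocks is $o(n)$. Therefore
\begin{align*}
H(\pi\mid Y)&\le H(Z\mid Y)+\sum_{B\in\cB_L}H(\pi|_B\mid Y,Z)\\
&\le k\sum_{B\in\cB_L}\big(H(B)-\E\,\Phi_\gamma(\cG_B)+4\eta\big)+o(n\log n).
\end{align*}
Set $\cG^*=\bigcup_B\cG_B$, so that $\Phi_\gamma(\cG^*)=\sum_B\Phi_\gamma(\cG_B)$. Lemma~\ref{lem:blocks}(a) and $|\cB_L|\le n$ complete the proof. \qed

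\section{Possibility of Recovery Within Clusters}

The following proposition contains the positive part of Theorem~\ref{thm:pairs}, because only $O(n)$ pairs of leaves are at distance at most $R_0$.

\begin{proposition}\label{prop:graph}
Fix $R$ and $\delta>0$. There are a constant $R_0$ and a graph $\Gamma$ on $[n]$, computable from $Y$ in polynomial time, such that with probability $1-o(1)$:
\begin{enumerate}
\item[(a)] all but $o(n)$ edges of $\Gamma$ connect leaves at distance at most $R_0$;
\item[(b)] all but $\delta n$ of the close pairs that lie in a common $(1+\eps)\gamma$-cluster are edges of $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of the positive part of Theorem~\ref{thm:main}]
Put $L'=\lceil4/\delta\rceil$, $R=2L'$ and $\delta'=\delta/(10L')$. Take $\Gamma$ and $R_0$ from Proposition~\ref{prop:graph} with parameters $R$ and $\delta'$. Call an edge of $\Gamma$ \emph{long} if its ends are at distance more than $R_0$. All statements below hold with probability $1-o(1)$.

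\emph{Step 1: cutting $\Gamma$.} Let $L$ be a large constant. Give each set of at most $2L$ labels the weight one plus the number of edges of $\Gamma$ leaving it. The greedy algorithm finds, in polynomial time, a cover of $[n]$ by such sets whose weight is at most $1+\log(2L)$ times the optimum \cite{Chv}. The blocks $\cB_L$ form a cover of weight at most
\[
\frac{2n}{L}+1+2\cdot4^{R_0}\cdot\frac{2n}{L}+o(n).
\]
Since $R_0$ does not depend on $L$, we can choose $L$ so that the greedy cover has weight at most $\delta'n$.

Assign each label to the first set of the cover that contains it. An edge whose ends are assigned to different sets leaves the earlier of the two, so there are at most $\delta'n$ such edges. Split each resulting set into its connected components in $\Gamma$, and call the final partition $\cK$. It separates at most $\delta'n$ edges of $\Gamma$.

\emph{Step 2: building the tree.} Estimate the topology induced on each $K\in\cK$ by Lemma~\ref{lem:quartet}. Call $K$ \emph{correct} if this estimate is right. Only $o(n)$ parts contain a long edge, and every other part has diameter at most $2LR_0$. The family of all sets of at most $2L$ leaves with diameter at most $2LR_0$ is deterministic and has size $O(n)$. By Lemma~\ref{lem:quartet} and Markov's inequality, only $o(n)$ of its members are estimated wrongly. Thus all but $o(n)$ parts are correct.

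Connect the estimated trees arbitrarily into a binary tree $\hT$ by adding edges, subdividing existing edges as needed. The parts of $\cK$ then have disjoint spanning subtrees in $\hT$.

\emph{Step 3: an agreement forest.} Write $\kappa=\kappa((1+\eps)\gamma)$. Delete from $T$ the $\kappa$ edges in its definition, together with the edges that define $\cB_{L'}$. The induced partition $\cA$ of $V$ has at most $\kappa+1+2n/L'$ parts. Each part has fewer than $2L'$ leaves, which are pairwise close and lie in one $(1+\eps)\gamma$-cluster.

Keep each part of $\cA$ that is contained in a correct part of $\cK$, and replace the others by singletons. A part that is not kept contains a pair missing from $\Gamma$, an edge of $\Gamma$ separated by $\cK$, or a leaf of an incorrect part. There are at most $2\delta'n+o(n)$ such parts.

The result is an agreement forest. Each kept part has the same topology in both trees, and the spanning subtrees are disjoint in $T$ by construction. In $\hT$, kept parts in different members of $\cK$ have disjoint spanning subtrees by Step 2. So do kept parts in the same member $K$, because $\hT$ and $T^\pi$ agree on $K$. Hence
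\[
\tbr(\hT,T^\pi)\le\kappa+\frac{2n}{L'}+2L'\big(2\delta'n+o(n)\big)\le\kappa+\delta n.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:graph}}

Let $\gamma_j=(1+j\eps/3)\gamma$ for $j=1,2,3$. Let $L$ be a large constant and $M=2L$. \emph{Accept} a set $K$ of at most $M$ labels if
\begin{equation}\label{eq:test}
\sum_{G\in\cG}\hH(G)-\hH(K)\ge\gamma_1(|\cG|-1)\qquad\text{for every partition $\cG$ of $K$.}
\end{equation}
Two labels are adjacent in $\Gamma$ if some accepted set contains both. This takes time $n^{M+O(1)}$.

For (a), take $D$ from Lemma~\ref{lem:groups} with $\eta=\eps\gamma/6$. If $K$ has $r\ge2$ groups, apply \eqref{eq:test} to the partition into groups. This shows that $K$ is accepted with probability at most
\[
(k+1)^{q^M}e^{-k((r-1)\gamma_1-\eta)}\le n^{-(r-1)(1+\eps/6)+o(1)}.
\]
There are $O(n^r)$ such sets. So the expected number of accepted sets with more than one group is at most $n^{1-\eps/6+o(1)}$. A set with one group has diameter at most $R_0=MD$, which proves (a).

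For (b), let $\cP$ be the partition in Lemma~\ref{lem:blocks}(b) with $\beta=\gamma_2$. Splitting a part $K$ of $\cP$ cannot decrease $\Phi_{\gamma_2}$. Therefore $S(\cG)-H(K)\ge\gamma_2(|\cG|-1)$ for every partition $\cG$ of $K$. Since $\gamma_2>\gamma_1$, \eqref{eq:lln} shows that $K$ is accepted with probability $1-o(1)$. Thus, with probability $1-o(1)$, all but $o(n)$ of the pairs joined by $\cP$ are edges of $\Gamma$.

By Lemma~\ref{lem:stable}, the number of close pairs that lie in a common $\gamma_3$-cluster but are separated by $\cP$ is at most
\[
C_R\,\frac{\gamma_3}{\gamma_3-\gamma_2}\cdot\frac{2n\log q}{L}.
\]
This is at most $\delta n/2$ when $L$ is large. \qed

\section{Thresholds for the Symmetric Model}

By Theorem~\ref{thm:main}, it remains to estimate $\kappa$. Write $I(A;B)=H(A)+H(B)-H(A\cup B)$ for disjoint sets of leaves. We use two observations.

\emph{Merging.} Suppose that sibling clades $A$ and $B$ each lie within a $\beta$-cluster, and that $I(A;B)>\beta$. Then they lie in the same cluster. Otherwise, merging their clusters would change $\Phi_\beta$ by at most $\beta-I(A;B)<0$.

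\emph{Splitting.} Suppose that $K$ is the union of disjoint clades $C_1,\dots,C_r$. The paths from the root to these clades branch at $r-1$ vertices $x$. If $A_x$ and $B_x$ are the two child clades of $x$, then telescoping gives
\begin{equation}\label{eq:split}
\sum_{i=1}^rH(C_i)-H(K)=\sum_xI(K\cap A_x;K\cap B_x)\le\sum_xI(A_x;B_x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Extra sites can be discarded, so we may assume that $k=(1+o(1))(\log n)/\gamma$. Here $\gamma<I_\infty$ for the positive part, and $\gamma>I_\infty$ for the converse. Since $\eps$ in Theorem~\ref{thm:main} is arbitrary, it suffices to show that $\kappa(\beta)=0$ for all $\beta<I_\infty$, and that $\kappa(\beta)=\Omega(n)$ on the stated trees for all $\beta>I_\infty$. The accuracy $\delta$ in the positive part can then be sent to zero slowly.

We claim that any sibling clades $A,B$ satisfy $I(A;B)\ge I_\infty$. Identify $[q]$ with $\mathbb Z_q$, so that each edge adds an independent increment to the state. Given only the states in $A$, we can extend a leaf by simulating a subtree below it. We can also lengthen an edge from $t$ to $g$, by adding one fresh increment of length $g-t$ to all leaves below that edge. Do the same independently for $B$. For some $\ell$, this turns $A$ and $B$ into the two halves of a complete tree with $2^\ell$ leaves and all lengths $g$. Data processing gives $I(A;B)\ge I_\ell$. The same argument shows that $I_\ell\ge I_{\ell+1}$, and the claim follows. If $\beta<I_\infty$, merging from the leaves upward now shows that $V$ is a single cluster. So $\kappa(\beta)=0$.

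Next let $\beta>I_\infty$. Choose $\ell$ and $\beta_0$ with $I_{\ell+1}<\beta_0<\beta$. Then choose $h>\ell$ so that $r=2^{h-\ell}$ satisfies
\[
(r-1)(\beta-\beta_0)>\log q.
\]
Call a clade \emph{hard} if its subtree is complete of height $h$, with all lengths in $[g-\tau,g]$. By continuity, we can fix $\tau>0$ so that $I(A_x;B_x)\le\beta_0$ at every vertex $x$ of height greater than $\ell$ in a hard clade.

Suppose that a hard clade $C$ lies within a $\beta$-cluster $K$. Replace $K$ by $K\setminus C$, if this is nonempty, and the $r$ subclades of $C$ of height $\ell$. The number of parts grows by at least $r-1$. We have $I(C;K\setminus C)\le\log q$, since these sets are independent given the state at the top of $C$. So by \eqref{eq:split}, $S$ grows by at most $\log q+(r-1)\beta_0$. Thus $\Phi_\beta$ decreases, a contradiction.

Every hard clade therefore meets two clusters, and an edge inside it must be deleted. Hard clades are disjoint, so $\kappa(\beta)$ is at least their number. For every $n$, there is a tree with $\lfloor n/2^h\rfloor$ hard clades. In a Yule or uniform random binary tree, the number of clades of any fixed shape, divided by $n$, converges in probability to a positive constant \cite{Ald}. Each complete clade of height $h$ is hard independently with a fixed positive probability. So these trees also have $\Omega(n)$ hard clades with probability $1-o(1)$, and we apply Theorem~\ref{thm:main} conditionally on the tree.
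\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shapes}]
(i) Let $I_{\ell+1}<\beta<I_\ell$. By merging, every clade of height $\ell$ lies within a $\beta$-cluster. Suppose a cluster consisted of $r\ge2$ such clades. By \eqref{eq:split}, splitting it would change $\Phi_\beta$ by at most $(r-1)(I_{\ell+1}-\beta)<0$. So the clusters are exactly these clades, and $\kappa(\beta)=2^{-\ell}n-1$. In particular, $\kappa(\beta)=n-1$ for $\beta>I_1$. For any $\beta<I_1$, merging gives $\kappa(\beta)\le n/2$. Now apply Theorem~\ref{thm:main}.

(ii) Put $\beta^*=\log q-\bar H$. By stationarity, the entropy of a leaf given any set of earlier leaves is at least $\bar H$. The chain rule then gives
\begin{equation}\label{eq:rate}
H(K)\ge\log q+(|K|-1)\bar H\qquad\text{for all nonempty }K\subseteq V.
\end{equation}
If $\beta>\beta^*$, splitting a set $K$ with $|K|\ge2$ into singletons changes $\Phi_\beta$ by at most $(|K|-1)(\beta^*-\beta)<0$. Hence $\kappa(\beta)=n-1$.

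Now let $\beta<\beta^*$. By \eqref{eq:rate}, $\Phi_{\beta^*}(\cP)\ge n\bar H$ for every partition $\cP$ of $V$. On the other hand, $\Phi_{\beta^*}(\{V\})\le H(V)=n\bar H+o(n)$. So $\{V\}$ is $(\beta^*,o(n))$-optimal. Lemma~\ref{lem:stable} with $R=3$ shows that $\cP_\beta$ separates only $o(n)$ pairs of consecutive leaves. Deleting the path edge between each such pair gives $\kappa(\beta)=o(n)$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{remark}[Positivity of $I_\infty$]\label{rmk:recon}
In the complete tree of height $\ell$, let $\xi$ be the posterior law of the root given one half, minus the uniform law. Define $\xi'$ likewise for the other half. The joint law of the two halves has density $1+q\langle\xi,\xi'\rangle\le q$ with respect to the product of its marginals. So $I_\ell$ is within constant factors of the $\chi^2$-divergence $q^2\|\E\,\xi\xi^\top\|_F^2$. It follows that $I_\infty>0$ exactly when $\E\|\xi\|^2$ does not tend to zero, which is the condition for root reconstruction. For $q=2$ this condition is $2e^{-2g}>1$ \cite{BRZ,EKPS}.
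\end{remark}

\appendix

\section{Near-Optimal Partitions}

The first lemma is the usual uncrossing argument for a submodular function; see \cite{Nar}.

\begin{lemma}\label{lem:uncross}
For any partitions $\cP,\cQ$ of $V$, there are a partition $\cJ$ coarser than both and a partition $\cR$ refining $\cQ$ such that
\[
|\cJ|+|\cR|=|\cP|+|\cQ|,\qquad S(\cJ)+S(\cR)\le S(\cP)+S(\cQ).
\]
\end{lemma}

\begin{proof}
Start with $\cJ=\cP$ and $\cR=\emptyset$. For each $B\in\cQ$ in turn, let $K_1,\dots,K_r$ be the current parts of $\cJ$ that meet $B$. Replace them by their union $U$, and add the sets $B\cap K_i$ to $\cR$. This increases $|\cJ|+|\cR|$ by one. Apply submodularity of entropy to $B\cup K_1\cup\dots\cup K_{i-1}$ and $K_i$, and sum over $i$, to get
\[
H(U)+\sum_iH(B\cap K_i)\le H(B)+\sum_iH(K_i).
\]
So the step increases $S(\cJ)+S(\cR)$ by at most $H(B)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
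Repeatedly choose a lowest vertex $x$ whose remaining subtree has at least $L$ vertices, and remove this subtree by deleting the edge above $x$. Stop when there is no such vertex or $x$ is the root. Every component has fewer than $2L$ vertices. As $T$ has $2n-1$ vertices, at most $2n/L$ edges are deleted.

The leaves removed at $x$ are independent of the remaining leaves given $\sigma_x$. So their mutual information is at most $\log q$, and summing over the removals gives (a).

For (b), apply Lemma~\ref{lem:uncross} to $\cP_\beta$ and $\cB_L$. Since $S(\cJ)\ge H(V)$ and $|\cJ|\le|\cB_L|$,
\[
\Phi_\beta(\cR)\le\Phi^*_\beta+\Phi_\beta(\cB_L)-\Phi_\beta(\cJ)\le\Phi^*_\beta+S(\cB_L)-H(V).
\]
The partition in (b) minimizes $\Phi_\beta$ among refinements of $\cB_L$, and $\cR$ is such a refinement. Now use (a).
\end{proof}

\begin{lemma}\label{lem:dep}
There is $c_R>0$, depending only on $R,q,a$, such that $I(\sigma_u;\sigma_v\mid\sigma_W)\ge c_R$ for every close pair $\{u,v\}$ and every $W\subseteq V\setminus\{u,v\}$.
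\end{lemma}

\begin{proof}
Let $u=x_0,\dots,x_r=v$ be the path from $u$ to $v$, and fix a value of $\sigma_W$. The conditional joint law of $(\sigma_u,\sigma_v)$ is proportional to the matrix
\[
F_{x_0x_1}D_1F_{x_1x_2}D_2\cdots D_{r-1}F_{x_{r-1}x_r}.
\]
Here $D_i$ is diagonal with entries $m_i(s)/\Pb\{\sigma_{x_i}=s\}$, where $m_i(s)$ is the probability, given $\sigma_{x_i}=s$, of the observed values in the branch that leaves the path at $x_i$. If there are no such values, then $m_i\equiv1$.

By \eqref{eq:reg}, all marginal probabilities, and all transition probabilities in either direction, lie in $[a,1]$. So $m_i(s)\ge a\,m_i(s')$ for all $s,s'$, and we may rescale $D_i$ to have entries in $[a^2,1]$. The entries of the product then sum to at most one, and its determinant has absolute value at least $a^{(2q+1)R}$. Normalizing does not decrease this value. Mutual information is continuous and vanishes only on probability matrices of rank one, so the lemma follows by compactness.
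\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Apply Lemma~\ref{lem:uncross} to $\cP_1$ and $\cP_2$, and let $j=|\cP_2|-|\cJ|=|\cR|-|\cP_1|\ge0$. Comparing $\cP_1$ with $\cR$ at level $\beta_1$, and $\cP_2$ with $\cJ$ at level $\beta_2$, gives
\[
\beta_1j-\Delta_1\le S(\cR)-S(\cP_1)\le S(\cP_2)-S(\cJ)\le\beta_2j+\Delta_2.
\]
Thus $j\le(\Delta_1+\Delta_2)/(\beta_1-\beta_2)$, and
\begin{equation}\label{eq:gap}
S(\cP_2)-S(\cJ)\le\frac{\beta_1(\Delta_1+\Delta_2)}{\beta_1-\beta_2}.
\end{equation}
If $\Delta_1=\Delta_2=0$, then $j=0$. So $\cJ=\cP_2$, and $\cP_1$ refines $\cP_2$.

Order the leaves. Let $W_v$ and $W'_v$ be the sets of leaves before $v$ in its part of $\cP_2$ and of $\cJ$, respectively. By the chain rule,
\[
S(\cP_2)-S(\cJ)=\sum_{v\in V}I(\sigma_v;\sigma_{W'_v\setminus W_v}\mid\sigma_{W_v}).
\]
Suppose that a close pair $\{u,v\}$, with $u$ before $v$, is joined by $\cP_1$ and separated by $\cP_2$. Then $u\in W'_v\setminus W_v$, so the term of $v$ is at least $c_R$ by Lemma~\ref{lem:dep}. Each $v$ is in at most $2^R$ close pairs. Together with \eqref{eq:gap}, this proves the lemma with $C_R=2^R/c_R$.
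\end{proof}

\section{Auxiliary Results}

\begin{proof}[Proof of Lemma~\ref{lem:groups}]
All transition probabilities are at least $a$. We can therefore generate a site from independent variables attached to the vertices, in such a way that each non-root vertex is \emph{reset} with probability $a$. A reset vertex takes a uniform value, regardless of its parent.

Fix an integer $b$. Let $\tilde\sigma_u=\sigma_u$ if the root is among the first $b$ ancestors of $u$, or if $u$ or one of these ancestors is reset. Otherwise let $\tilde\sigma_u=1$. Then $\tilde\sigma_u$ depends only on the variables at $u$ and its first $b$ ancestors, and $\Pb\{\tilde\sigma_u\ne\sigma_u\}\le(1-a)^b$. If $D\ge2b$, the vectors $\tilde\sigma_G$, $G\in\cG$, are independent.

Write $P_G$ for the law of $\sigma_G$. It follows that $P_K$ and $\prod_GP_G$ are within total variation distance $2M(1-a)^b$. Every configuration has probability at least $a^M$ under $\prod_GP_G$. So for large $b$, we have $P_K\le e^\eta\prod_GP_G$ pointwise.

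By the method of types \cite{CK}, the empirical distribution of $\sigma_K$ then equals a given $Q$ with probability at most $\exp\{k\eta-k\,\mathrm{KL}(Q\|\prod_GP_G)\}$. If $Q_G$ denotes the marginal of $Q$ on $G$, then
\[
\mathrm{KL}\Big(Q\,\Big\|\prod_GP_G\Big)\ge\mathrm{KL}\Big(Q\,\Big\|\prod_GQ_G\Big)=\sum_GH(Q_G)-H(Q).
\]
Summing over the at most $(k+1)^{q^M}$ types proves the lemma.
\end{proof}

The last lemma is the four-point method with the log-determinant distance \cite{Ste,ESSW}.

\begin{lemma}\label{lem:quartet}
Fix $M$ and $D$. The topology induced on a set $K$ of at most $M$ leaves with diameter at most $D$ can be estimated from its sequences with error probability $o(1)$, uniformly in $K$.
\end{lemma}

\begin{proof}
For any vertices $x,y$, let $F_{xy}$ be the joint law of their states and $p_x$ the law of $\sigma_x$. Put
\[
\lambda(x,y)=-\log|\det F_{xy}|+\frac12\sum_s\log\big(p_x(s)p_y(s)\big).
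\]
If $y$ lies on the path from $x$ to $z$, then $F_{xz}=F_{xy}\operatorname{diag}(p_y)^{-1}F_{yz}$. So $\lambda$ is additive along paths. On an edge, $e^{-2\lambda(x,y)}$ is the product of the absolute determinants of the two transition matrices. These are stochastic with entries at least $a$, so each factor is at most $1-a$. Hence $\lambda(x,y)\ge a$.

For $u,v\in K$ we have $|\det F_{uv}|\ge a^D$. So with probability $1-o(1)$, all plug-in estimates of $\lambda$ on $K$ have error less than $a/2$. On this event, for any four leaves, the true pairing has the smallest estimated sum of distances, since the other two true sums exceed it by at least $2a$. The quartets determine the topology.
\end{proof}

\end{document}
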